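# Nonuniform gain and loss strictly lower the localization threshold of the Aubry-André-Harper model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has indicated that gain and loss help the Aubry-André-Harper (AAH) chain to localize. We prove this in the thermodynamic limit, for arbitrarily weak gain and loss. Every nonuniform ergodic pattern whose values have a gap, in particular every nonconstant periodic one, moves the onset of localization strictly below the Hermitian value $V=2t$. At Diophantine frequencies the shift is at least linear in the gain-loss amplitude $\delta$ for small $\delta$. For all other bounded nonuniform ergodic patterns, the onset is lowered at all amplitudes outside a set of zero capacity. For alternating gain and loss we show that a positive fraction of the eigenvectors decay exponentially below $V=2t$, and we bound the mean inverse participation ratio. With p-wave pairing, we find the exact threshold at large $\delta$ and prove that the critical region collapses onto it.

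## I. Introduction

A lattice that exchanges particles with its environment is often described by imaginary on-site potentials. The AAH chain is a natural place to ask how such potentials affect Anderson localization, because its Hermitian phase diagram is known. With hopping $t$ and modulation strength $V$, it localizes at $V=2t$ [1,2]. With p-wave pairing $\Delta>0$, a critical region $2|t-\Delta|<V<2(t+\Delta)$ precedes the localized phase [3].

Zeng, Chen and Lü [4] added gain and loss and computed the mean inverse participation ratio (MIPR) of chains with 100 sites. They observed that alternating and random patterns favor localization, and that alternating gain and loss shrink the critical region. Since then, duality and Avila's global theory [5] have given exact thresholds for several non-Hermitian quasicrystals [6], and have related winding numbers to Lyapunov exponents [7]. These solutions rely on special potentials and do not cover an added gain-loss pattern.

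For an added pattern, Herman's argument [8] bounds the Lyapunov exponent below by $\ln(V/2t)$, which says nothing for $V\le2t$. For real periodic backgrounds, Damanik, Fillman and Gohlke [9] proved that the spectrum is subcritical at sufficiently small $V$ and supercritical at $V>2t$. Maity, Roy and Mishra [10] recently found numerically that a weak real superlattice destroys AAH criticality, and derived its strong-modulation threshold by perturbation theory. We know of no proof that a weak background, real or imaginary, localizes states below $2t$.

Here we give such a proof. The main step applies Herman's argument to the resultant of two characteristic polynomials, and stops at a finite complex phase, where gain and loss give the ring of eigenvalues a nonzero width. Convexity in the complex phase has been used to improve Herman's bound for other potentials [11], and such resultants were used to remove resonances in Ref. [12]. Our treatment of eigenvectors adapts the interpolation method of Ref. [2] and the use of minimal acceleration in Ref. [13].

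Section II defines the model and collects the known results that we use. Section III states and proves four theorems. Section IV summarizes them and lists what remains open.

## II. Model Hamiltonian

Let $\alpha$ be irrational, $\omega=e^{2\pi i\alpha}$ and $\lambda=V/2>0$. We write the modulation as

$$v_j=\lambda(w\omega^j+w^{-1}\omega^{-j}),\qquad w=e^{h+i\varphi}.$$

The physical chain has $h=0$, where $v_j=V\cos\theta_j$ and $\theta_j=2\pi\alpha j+\varphi$. Without pairing, the Hamiltonian is

$$H=K+\mathrm{diag}(v_j+i\delta_j),\qquad (K\psi)_j=-t(\psi_{j+1}+\psi_{j-1}),\tag{1}$$

with $\delta_j$ real and bounded. Pairing is added in Sec. III D. Brackets $\langle\cdot\rangle$ denote the average over $\varphi$, and also over the pattern if it is random.

For the open chain of $N$ sites, let $P_N(E,w)=\det(E-H_N)$, and let $\nu_{N,h}$ be the averaged eigenvalue distribution. Define

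$$F_N(E,h)=\frac1N\langle\ln|P_N|\rangle=\int\ln|E-z|\,d\nu_{N,h}(z),\qquad \Gamma_N=\int F_N(E,0)\,d\nu_{N,0}(E)-\ln t .\tag{2}$$

The solution with $\psi_0=0$ has $|\psi_{N+1}/\psi_1|=|P_N|/t^N$. Thus $\Gamma_N$ is a spatial growth rate averaged over the spectrum.

For a periodic or stationary ergodic pattern, the inverse localization length is the Lyapunov exponent $\gamma(E)=\lim_m m^{-1}\langle\ln\|T_m\|\rangle$, where $T_m$ is the transfer matrix across $m$ sites. Cutting the chain into blocks of length $m$ gives $F_N(E,0)-\ln t\le m^{-1}\langle\ln\|T_m\|\rangle+O(m/N)$. Let $N\to\infty$ and then $m\to\infty$. Along any sequence of lengths with $\nu_{N,0}\to\nu$, we obtain

$$\int\gamma\,d\nu\ \ge\ \limsup_N\Gamma_N .\tag{3}$$

The *onset of localization* $V_c$ is the infimum of those $V$ for which some limit $\nu$ gives positive weight to $\{\gamma>0\}$. A uniform pattern only shifts the energy. In that case $\gamma=\max\{0,\ln(V/2t)\}$ on the spectrum [14], and $V_c=2t$.

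We use two known tools.

**Jensen's formula.** Let $P(w)$ be a Laurent polynomial with top term $aw^n$. The $\varphi$-average of $\ln|P|$ is convex in $h$. Its slope is the winding number of $P$ and is at most $n$. The average is at least $\ln|a|+nh$. Hence $F_N$ is convex in $h$, $|\partial_hF_N|\le1$, and

$$F_N(E,h)\ge\ln\lambda+h .\tag{4}$$

If $|E|$ exceeds the norm of $H$ at $h=0$, the winding number at $h=0$ vanishes, so

$$F_N(E,h)\ge F_N(E,0).\tag{5}$$

**Global theory [5,15].** Consider an analytic matrix cocycle, not necessarily invertible, over an irrational rotation.

- (a) Its Lyapunov exponents depend continuously on the cocycle.
- (b) The sum of the $k$ largest exponents, when finite, is convex in $h$. Its slopes are rational with bounded denominator, and are integers for $SL(2,\mathbb C)$.
- (c) If this sum is affine near $h=0$ and the $k$th exponent exceeds the next, the corresponding splitting is dominated.

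For a pure AAH chain, (b), evenness in $h$ and the large-$h$ asymptotics give the exponent

$$L(h)=\max\{L(0),\ \ln x+|h|\},\qquad x=|\lambda/t| .\tag{6}$$

This also holds for complex energy and complex coupling.

## III. Analytical results and discussions

In the proofs of Secs. III A–C we set $t=1$, so that $V\le 2t$ means $\lambda\le1$.

### A. Case 1: Gain and loss separated by a gap

**Theorem 1.** *Suppose that, after subtracting a constant, $0<g\le|\delta_j|\le D$ for all $j$. Suppose that the mean fraction of sites with $\delta_j>0$ tends to $p$. Then there is $\kappa>0$, depending only on $\alpha$, $g/t$ and $D/t$, such that*

$$\liminf_{N\to\infty}\Gamma_N\ \ge\ \ln\frac V{2t}+p(1-p)\kappa\qquad(0<V\le2t).\tag{7}$$

*If $|1-\omega^n|\ge\eta^{n}$ for some $0<\eta<1$ and all $n\ge1$, as for every Diophantine $\alpha$, one can take*

$$\kappa=c(\alpha)\,\frac{g^2}{D(t+D)},\qquad c(\alpha)>0 .\tag{8}$$

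For periodic and ergodic patterns, Eq. (3) then gives $V_c\le2te^{-p(1-p)\kappa}$. In particular, for $\delta_j=(-1)^j\delta$ with $\delta>0$ at the golden mean,

$$V_c\le2t\exp\Big[-\frac{c(\alpha)\,\delta}{4(t+\delta)}\Big].\tag{9}$$

The symmetry $\delta\to-\delta$ might suggest a shift of order $\delta^2$. Equation (9) shows that it is at least of order $\delta$.

The proof needs two lemmas. For $h\ge0$ and $\rho=\lambda e^h$, set

$$X_N(\rho)=\int F_N(E,h)\,d\nu_{N,h}(E)-\ln\rho .$$

**Lemma 1.** *For any complex background, $\Gamma_N\ge\ln\lambda+X_N(\rho)$.*

*Proof.* Let $H'_N$ carry an independent copy of the pattern, and let $\vartheta$ be a uniform angle. The resultant

$$\mathcal R(w)=\det\big[H_N(w)\otimes1-1\otimes H'_N(we^{i\vartheta})\big]$$

is the product of all $N^2$ differences between eigenvalues of the two matrices. Averaging also over $\vartheta$ gives $\int F_N(E,h)\,d\nu_{N,h}=N^{-2}\langle\ln|\mathcal R|\rangle$. Since $\mathcal R$ is a Laurent polynomial of degree at most $N^2$, this function of $h$ has slope at most one. Its value at $0$ is therefore at least its value at $h$ minus $h$. ∎

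Choose lengths realizing the lower limit in Eq. (7). Because $|\partial_hF_N|\le1$, a subsequence has $\nu_{N,h}\to\nu_h$ for every $h$. Let $F(\cdot,h)$ be the logarithmic potential of $\nu_h$. Then $F_N\to F$ in $L^1_{\rm loc}$. As $F$ is subharmonic in $E$, convexity in $h$ and Eqs. (4) and (5) pass to the limit at every $E$.

**Lemma 2.** *There is $R=R(\alpha,g,D)$ with the following property. If $|E|>R$ and $|\sin\arg E|>1/2$, then $F(E,h)$ is affine in $h$, with slope $p$ or $1-p$, on an interval of length at least $g/(8|E|)$. Under the arithmetic condition of Theorem 1, one can take $R=C(\alpha)(1+D)D/g$.*

*Proof.* We treat $\sin\arg E>1/2$, where the slope is $p$. The other sector is symmetric.

*Step 1: very large energies.* Let $\big|\lambda|w|-|E|\big|\le g/4$ and $d_j=E-i\delta_j-v_j$. We have

$$|E-i\delta_j|=|E|-\delta_j\sin\arg E+O(D^2/|E|).\tag{10}$$

For large $|E|$ it follows that $|d_j|\ge g/8$. As $\varphi$ varies, $d_j$ winds once around zero if $\delta_j>0$, and does not wind otherwise.

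Moreover $|d_j-d_{j+1}|\ge|1-\omega||E|-O(1+D)$, so $\inf_j|d_jd_{j+1}|\to\infty$ as $|E|\to\infty$. With $d=\mathrm{diag}(d_j)$, we can then write

$$E-H=d^{1/2}(1+Y)d^{1/2},\qquad\|Y\|\le1/10,\tag{11}$$

on both the finite and the infinite chain. Hence $P_N$ has the same winding number as $\prod_jd_j$, and $\partial_hF=p$. This proves the first assertion.

*Step 2: invertibility down to $|E|=R$.* We work on the infinite chain, extending the pattern if necessary. Let $(U\psi)_j=\psi_{j+1}$ and $W=\mathrm{diag}(\omega^j)$, so that $W^{-1}UW=\omega U$. For $|E|>16/\eta$, consider

$$S(z)=E+z+z^{-1}-\lambda^2/S(\omega z),\qquad 8/|E|\le|z|\le|E|/8 .\tag{12}$$

The right side is a contraction on the analytic functions with $|S-E|\le|E|/2$. So there is a solution, holomorphic in $E$. Cauchy's estimate gives $\ln(S/E)=\sum_na_nz^n$ with $|a_n|\le(8/|E|)^{|n|}$. Expanding on the unit circle gives $a_0=O(|E|^{-2})$. Put

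$$s=Ee^{a_0},\qquad\xi(z)=\sum_{n\ne0}\frac{a_nz^n}{1-\omega^n}.$$

Then $S(z)=se^{\xi(z)-\xi(\omega z)}$, and $|\xi|\le C(\alpha)/|E|$ on the unit circle.

Let $H_0$ be the chain without gain and loss. Multiplying out and using Eq. (12), we find

$$E-H_0=\big[1-\lambda w^{-1}W^{-1}S(U)^{-1}\big]\big[S(U)-\lambda wW\big]=Q_1(s-\lambda wW)Q_2,$$

where $Q_1=[1-\lambda w^{-1}W^{-1}S(U)^{-1}]e^{\xi(U)}$ and $Q_2=e^{-\xi(\omega U)}$. For $|w|\ge1$, both are $1+O(1/|E|)$ in norm. Restoring gain and loss gives

$$E-H=Q_1\big[\mathrm{diag}(s-i\delta_j-\lambda w\omega^j)+O(D/|E|)\big]Q_2.\tag{13}$$

The error is now proportional to $D$, which is the source of the linear bound. Consider the connected domain

$$\Omega=\big\{(E,w):\ |E|>R,\ \ \sin\arg E>\tfrac12,\ \ \big|\lambda|w|-|s|\big|<g/8\big\}.$$

By Eq. (10) with $s$ in place of $E$, the diagonal entries in Eq. (13) have modulus at least $3g/8-C(D+D^2)/|E|$. Take $R=C(\alpha)(1+D)D/g$ with $C(\alpha)$ large. Then $G=(E-H)^{-1}$ is holomorphic on $\Omega$, and $\|G\|\le C/g$ for every admissible pattern.

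*Step 3: open boundaries.* The sequence $u_j=G_{00}G_{j,N+1}-G_{0,N+1}G_{j0}$ solves the eigenvalue equation at sites $1,\dots,N$, and $u_0=0$. Therefore

$$f_N:=G_{00}G_{N+1,N+1}-G_{0,N+1}G_{N+1,0}=u_{N+1}=(-1)^Nu_1P_N .$$

So every zero of $P_N$ in $\Omega$ is a zero of $f_N$, with at least the same multiplicity.

The functions $f_N$ are uniformly bounded on $\Omega$. At a fixed point of $\Omega$ with very large $|E|$, Eq. (11) gives $|f_N|\ge(8/9)^2/\sup_j|d_j|^2$. The plurisubharmonic functions $\ln|f_N|$ are thus bounded in $L^1_{\rm loc}(\Omega)$, uniformly in $N$ and in the pattern. Writing $dd^c$ for the complex Hessian in $(E,w)$, we get

$$0\le dd^cF_N\le N^{-1}dd^c\langle\ln|f_N|\rangle\longrightarrow0 .$$

Hence $F$ is pluriharmonic on $\Omega$. It does not depend on $\varphi$, so $\partial_hF=2w\,\partial_wF$ is both real and holomorphic, and therefore constant. By Step 1 the constant is $p$. At fixed $E$, the $h$-interval in $\Omega$ has length at least $g/(4|s|)\ge g/(8|E|)$. ∎

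*Proof of Theorem 1.* The number $r=4+D$ bounds $\|H\|$ at $h=0$. Fix $h$ by $\rho=\lambda e^h=\max\{20r,2R\}$. For $|E|\le r$ we have $F_N(E,0)\le\ln2r<\ln\rho$. With Eqs. (4) and (5), this gives

$$F_N(E,h)\ge\max\{F_N(E,0),\ln\rho\}\quad\text{for all }E .$$

The right side converges locally uniformly to $M(E)=\max\{F(E,0),\ln\rho\}$. This function is the potential of a probability measure $\sigma$ on the level curve $F(E,0)=\ln\rho$. By the symmetry of the logarithmic kernel,

$$\liminf X_N\ \ge\ \int M\,d\nu_h-\ln\rho=\int[F(E,h)-\ln\rho]\,d\sigma(E).\tag{14}$$

The last integrand is nonnegative by Eq. (4).

On the level curve, $\big||E|-\rho\big|\le r$. The potentials of $\sigma$ and $\nu_0$ agree near infinity, so $|\int E^2d\sigma|=|\int E^2d\nu_0|\le r^2$. It follows that

$$\int\sin^2(\arg E)\,d\sigma\ge\frac{(\rho-r)^2-r^2}{2(\rho+r)^2}>\frac25 .$$

The sectors $|\sin\arg E|>1/2$ therefore carry $\sigma$-weight at least $1/5$.

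For $E$ on this part of the curve, let $[h_1,h_2]$ and $p'\in\{p,1-p\}$ be the interval and slope from Lemma 2. Convexity, with Eq. (5) at $h_1$ and Eq. (4) at $h_2$, gives

$$F(E,h)-\ln\rho\ge p'(h-h_1),\qquad F(E,h)-\ln\rho\ge(1-p')(h_2-h).$$

Adding these with weights $1-p'$ and $p'$ yields $F(E,h)-\ln\rho\ge p(1-p)g/(8|E|)$. Equation (14) and Lemma 1 now prove Eq. (7) with $\kappa=g/(42\rho)$. The value of $R$ gives Eq. (8). ∎

Rotating the sectors proves the same theorem for a real background. Thus every nonconstant periodic potential also lowers the onset of the Hermitian AAH chain. Equation (7) covers the two-domain pattern of Ref. [4] as well. That pattern is not stationary, however, and a positive $\Gamma_N$ may then only reflect confinement to one half of the chain.

### B. Case 2: General ergodic gain and loss

The gap condition can be dropped at the cost of a thin set of amplitudes.

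**Theorem 2.** *Let $\delta_j=\delta b_j$, where $b_j$ is any bounded, nonconstant, stationary ergodic real sequence. Then $V_c<2t$ for all real $\delta$ outside a set of zero logarithmic capacity. In particular, the exceptional set has Hausdorff dimension zero.*

*Proof.* For complex $\mu$ and $\zeta$, consider

$$H(\mu,\zeta)=\rho e^{i\varphi}W+\mu\,\mathrm{diag}(b_j)+\zeta K+\zeta^2\lambda^2\rho^{-1}e^{-i\varphi}W^{-1}.$$

Our chain at $\lambda e^h=\rho$ is $H(i\delta,1)$. The corresponding $X_N(\mu,\zeta)$ is plurisubharmonic, being an average of logarithms of moduli of resultants. The estimates below hold for large $\rho$, uniformly in $N$, in $\lambda\le1$ and in bounded $\mu$.

Let $m=\langle|b_0-b_0'|\rangle>0$, where $b'$ is an independent copy. At $\zeta=0$ the matrix is diagonal, and Jensen's formula gives

$$X_N(\mu,0)=\big\langle\ln^+|e^{i\varphi}+\mu(b_0-b_0')/\rho|\big\rangle=\frac{m|\mu|}{\pi\rho}+O(\rho^{-2}).$$

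For $|\zeta|=1$, the matrix $H(\mu,\zeta)$ equals $\zeta H(\mu/\zeta,1)$ up to a shift of $\varphi$. The submean inequality in $\zeta$ therefore reads

$$\int_0^{2\pi}X_N(\mu e^{i\vartheta},1)\,\frac{d\vartheta}{2\pi}\ge X_N(\mu,0).\tag{15}$$

For a matching upper bound, put $A_j=|E-\mu b_j-\rho e^{i\varphi}\omega^j|$. Then $A_j+A_{j+1}\ge c\rho$. Expanding the tridiagonal determinant gives

$$|P_N|\le\prod_j\Big(A_j+\frac1\rho\Big)\prod_j\Big(1+\frac1{A_jA_{j+1}}\Big)\le\prod_jA_j\Big(1+\frac C{\rho A_j}\Big)^3 .$$

We have $\ln(1+y)\le\frac43y^{3/4}$ and $\langle A_j^{-3/4}\rangle\le C\rho^{-3/4}$ for every $E$. So $F_N$ at $\zeta=1$ exceeds $F_N$ at $\zeta=0$ by at most $C\rho^{-3/2}$. Applying this once in each variable of the logarithmic kernel gives

$$X_N(\mu,1)\le X_N(\mu,0)+C\rho^{-3/2}.\tag{16}$$

Now take $\rho=k$ and $\lambda=e^{-1/k^2}$ for integers $k$, and define

$$u(\mu)=\limsup_{k\to\infty}\,\limsup_{N\to\infty}\,kX_N(\mu,1).$$

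The Brelot-Cartan theorem [16] states that the upper limit of a sequence of subharmonic functions, locally uniformly bounded above, equals a subharmonic function outside a set of zero capacity. Applying it twice, $u$ equals a subharmonic function $u^*$ outside such a set.

Equation (16) gives $u^*\le m|\mu|/\pi$. Equation (15) and Fatou's lemma show that the circular means of $u^*$ are at least $m|\mu|/\pi$. Hence $u^*=m|\mu|/\pi$. For every nonexceptional $\mu=i\delta\ne0$, Lemma 1 then provides arbitrarily large $k$ with

$$\limsup_N\Gamma_N\ge-\frac1{k^2}+\frac{m|\delta|}{2\pi k}>0\qquad\text{at }V=2e^{-1/k^2}.$$

Equation (3) completes the proof. ∎

### C. Case 3: Eigenvectors for alternating gain and loss

We now turn to the observable used in Ref. [4]. The MIPR is the mean of $\sum_j|\psi_j|^4$ over the normalized eigenvectors of $H_N$.

**Theorem 3.** *Let $\alpha=(\sqrt5-1)/2$, $\delta_j=(-1)^j\delta$ with $\delta>0$, and $2te^{-\kappa/4}<V\le2t$, with $\kappa$ from Theorem 1. There is $c>0$ such that the following holds for all large $N$. On average over $\varphi$, a fraction at least $c$ of the eigenvectors decay exponentially away from at most three windows of $O(\ln N)$ sites, at a rate independent of $N$. In particular,*

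$$\langle\mathrm{MIPR}\rangle\ge c/\ln N .$$

This excludes the power-law decay of the MIPR that characterizes extended and multifractal phases.

*Proof.* The exponent $\gamma$ is continuous by (a). By Theorem 1 and Eq. (3), there is $\gamma_0>0$ such that the compact set $\{|E|\le4+\delta,\ \gamma(E)\ge\gamma_0\}$ has $\nu_{N,0}$-weight bounded below. Fix $E$ in this set and write $\gamma=\gamma(E)$. All constants below are uniform on the set.

*Step 1: growth in a strip.* By (b) for the two-site cocycle, the exponent $\gamma(E,h)$ has slopes in $\frac12\mathbb Z$. It is even in $h$ by reflection symmetry. Once its slope reaches one, it equals $\ln\lambda+h\le h$. Since $\gamma(E,h)\ge\gamma_0$, this cannot happen before $h=\gamma_0$. Hence $\gamma(E,h)\le\gamma+|h|/2$ for $|h|\le\gamma_0$.

Over a uniquely ergodic base, growth is bounded uniformly by the Lyapunov exponent [17]. With $\epsilon=\gamma_0/48$, this gives

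$$\|T_n\|\le Ce^{n(\gamma+|h|/2+\epsilon)}\qquad(|h|\le\gamma_0).\tag{17}$$

*Step 2: a polynomial of low degree.* Let $q$ be a continued-fraction denominator of $2\alpha$ in $[B\ln N,5B\ln N]$, where $B$ is a large constant. Let $n$ be the odd member of $\{3q-1,3q\}$.

The entries of $T_n$ are block determinants of lengths $n$, $n-1$ and $n-2$. Those of length $n-1$ reduce to odd ones through $d_aP_{[a+1,b]}=P_{[a,b]}+P_{[a+2,b]}$ and its mirror image. Also $\langle\ln|d_a|\rangle\ge\ln\lambda$ and $\langle\ln\|T_n\|\rangle\ge n\gamma-C$. So for one of the lengths $n$, $n-2$ and one parity of the central site $x$, the block determinant $Q(\theta_x)$ satisfies

$$\max_\theta|Q(\theta)|\ge e^{n\gamma}/C.\tag{18}$$

The function $Q$ is even. By Eq. (17), its $k$th Fourier coefficient is at most $Ce^{n(\gamma+\gamma_0/2+\epsilon)-|k|\gamma_0}$. Thus $Q$ differs from a polynomial in $\cos\theta$ of degree less than $2q$ by at most $e^{n(\gamma-\gamma_0/12)}$.

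*Step 3: only one singular window.* Call a site $y\in(n,N-n)$ singular if $|Q(\theta_x)|<e^{n(\gamma-\gamma_0/12)}$ at all $q$ sites $x\in[y-q,y+q)$ of the chosen parity.

Discard the phases for which $|\sin\frac12(\theta_x+\theta_{x'})|<N^{-3}$ for some sites $x,x'$. They have measure $O(N^{-2})$. For $x\ne x'$ we also have $|\sin\frac12(\theta_x-\theta_{x'})|\ge c/N$.

Suppose that two singular sites are at least $2q$ apart. They supply $2q$ interpolation nodes $\cos\theta_x$. By Lemma 9.7 of Ref. [18], for any real $a$ the product $\prod_{l=0}^{q-1}|2\sin\pi(a+2l\alpha)|$, with its smallest factor omitted, lies between $q^{-C}$ and $q^C$. Factoring each difference of cosines into two sines, we find that the Lagrange basis polynomials are at most $N^{C'}$ on $[-1,1]$, with $C'$ independent of $B$.

Interpolation then gives $\max|Q|\le N^{C'+1}e^{n(\gamma-\gamma_0/12)}$. For large $B$ this contradicts Eq. (18). All singular sites therefore lie in one window of length $2q$.

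*Step 4: decay.* A nonsingular site $y\in(n,N-n)$ lies in a block with determinant at least $e^{n(\gamma-\gamma_0/12)}$. By Cramer's rule, the block Green's function from $y$ to either end has as numerator a determinant of length at most $5n/6+1$. By Eq. (17), this Green's function is at most $Ce^{-n\gamma_0/16}$. So an eigenvector at energy $E$ obeys

$$|\psi_y|\le e^{-n\gamma_0/20}\max_{|x-y|\le n}|\psi_x| .$$

Iteration gives exponential decay away from the singular window and the two end windows. Half of the weight therefore sits on $O(\ln N)$ sites, and the Cauchy-Schwarz inequality gives $\sum_j|\psi_j|^4\ge c/\ln N$. ∎

### D. Case 4: Strong alternating gain and loss with p-wave pairing

With pairing, the Bogoliubov-de Gennes equation is

$$E\Psi_j=\big[v_j\tau_z+i(-1)^j\delta\,\tau\big]\Psi_j+J\Psi_{j+1}+J^T\Psi_{j-1},\qquad J=\begin{pmatrix}-t&-\Delta\\ \Delta&t\end{pmatrix}.\tag{19}$$

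There are two natural choices of $\tau$, and we treat both. The choice $\tau=1$ damps particles and holes alike, so that uniform loss leaves the eigenvectors unchanged, as reported in Ref. [4]. The choice $\tau=\tau_z$ follows from commuting the fermion operators with $\sum_ji\delta_jc_j^\dagger c_j$.

For $|\Delta|\ne t$ the Lyapunov exponents are $\pm\gamma_1$ and $\pm\gamma_2$, with $\gamma_1\ge\gamma_2\ge0$. In the spirit of global theory, we call an energy in the spectrum of the infinite chain *localized* if $\gamma_2>0$. We call it *extended* (subcritical) if $\gamma_2=0$ and $\gamma_1+\gamma_2$ is constant near $h=0$, and *critical* otherwise.

**Theorem 4.** *Let $|\Delta|\ne t$, and set*

$$V_*=\frac{|t^2-\Delta^2|}{\delta}\quad(\tau=1),\qquad\qquad V_*=2|\Delta|\quad(\tau=\tau_z,\ \Delta\ne0).\tag{20}$$

*For every $\epsilon>0$ and all sufficiently large $\delta$, the whole spectrum is extended when $V\le(1-\epsilon)V_*$ and localized when $V\ge(1+\epsilon)V_*$.*

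Critical states and mobility edges are thus confined to a window of vanishing relative width. Without pairing, the first formula gives $V_*=t^2/\delta$, the analogue of the perturbative result of Ref. [10] for a real superlattice.

*Proof.* Write $E_\pm=E\pm i\delta$ and $m_\pm=\lambda+|E_\pm|$. Constants may depend on $t$ and $\Delta$.

*Step 1: $V\ge C_0V_*$ with $C_0$ large.* The diagonal entries of $E-H$ have the form $E_+\pm v_j$ or $E_-\pm v_j$, in equal proportions. The intervals $[\lambda\sinh h,4\lambda\cosh h]$ for $h=1,3,5$ are disjoint, so one of them contains neither $|E_+|$ nor $|E_-|$. At that $h$, the diagonal entries have modulus at least $m_\pm/4$.

Factor $E-H$ as in Eq. (11). For $\tau=1$ we have $\|Y\|\le C/\sqrt{m_+m_-}\le C/\sqrt{V\delta}$, and for $\tau=\tau_z$ we have $\|Y\|\le C/V$. So $\|Y\|\le1/2$ when $C_0$ is large. Up to the factor $(\det J)^N$, the open-chain determinant is a $2\times2$ minor of $T_N$. Hence

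$$\gamma_1+\gamma_2\ge\ln(m_+m_-)-C .$$

This sum has slope at most two in $h$, so the bound also holds at $h=0$ with a larger $C$.

For $\tau=1$, rescaling the two sublattices by $m_\pm^{1/2}$ gives $\gamma_1\le\frac12\ln(m_+m_-)+C$. Thus $\gamma_2\ge\frac12\ln(V\delta)-C$. For $\tau=\tau_z$ we have $\gamma_1\le\ln\max m_\pm+C$, so $\gamma_2\ge\ln V-C$. Both bounds are positive when $C_0$ is large.

In the remaining steps $x=V/V_*\le C_0$ and $\delta\to\infty$. We treat energies near $i\delta$. Those near $-i\delta$ follow by exchanging the sublattices.

*Step 2: the limit for $\tau=1$.* Let $K$ now include the pairing, and let $\Pi=\mathrm{diag}((-1)^j)$. These operators anticommute, so

$$(E-K-i\delta\Pi)^{-1}=(E+K+i\delta\Pi)(E^2+\delta^2-K^2)^{-1}.$$

Since $V=O(1/\delta)$, a Neumann series confines the spectrum to $|E^2+\delta^2|\le C$. Write $E=i\delta+\mathcal E/(2i\delta)$ with $\mathcal E$ bounded, and put $\Psi_j=\chi_j/(2i\delta)$ on odd sites. Equation (19) becomes

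$$(\mathcal E-2i\delta v_j\tau_z)\Psi_j=J\chi_{j+1}+J^T\chi_{j-1}\quad(j\text{ even}),$$

$$[1+O(\delta^{-2})]\chi_j=J\Psi_{j+1}+J^T\Psi_{j-1}\quad(j\text{ odd}).$$

The two-site cocycle therefore converges analytically. Using $J^2=t^2-\Delta^2$ and $JJ^T+J^TJ=2(t^2+\Delta^2)$, its limit is conjugate to the cocycle of

$$\big[\mathcal E-2(t^2+\Delta^2)-2i\delta v_j\tau_z\big]\Psi_j=(t^2-\Delta^2)(\Psi_{j+2}+\Psi_{j-2}).$$

These are two decoupled AAH chains, with imaginary coupling ratios of modulus $x$. By (a), $2\gamma_1$ and $2\gamma_2$ converge to their exponents.

*Step 3: the limit for $\tau=\tau_z$.* On this part of the spectrum $E_-$ is bounded and $|E_+|\to\infty$. Each one-site transfer matrix $T$ is affine in $E_+$, with a constant coefficient of rank one. So both $T/E_+$ and the exterior square $(\wedge^2T)/E_+$ converge analytically.

The first limit has growth factor $|(J^{-1})_{12}|=|\Delta|/|t^2-\Delta^2|$ per site. By (a),

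$$\gamma_1-\ln|E_+|\to\ln\frac{|\Delta|}{|t^2-\Delta^2|}.$$

For the second limit, add arbitrary constant $2\times2$ matrices to the two end blocks of $E-H_N$. The resulting determinants, divided by $(\det J)^N$, span the entries of $\wedge^2T_N$, because the Plücker vectors of these boundary conditions span $\wedge^2\mathbb C^4$.

The coefficient of $E_+^N$ in such a determinant is the determinant of the chain formed by even-site particles and odd-site holes, with shifted end potentials. That chain has hopping of modulus $|\Delta|$ and potential $(-1)^jv_j$. It is an AAH chain with frequency $\alpha+\frac12$ and coupling ratio $x$. Calling its exponent $L$, we get

$$\gamma_1+\gamma_2-\ln|E_+|\to L+\ln\frac{|\Delta|}{|t^2-\Delta^2|},\qquad\gamma_2\to L .$$

*Step 4: conclusion.* By compactness, these limits are uniform for bounded rescaled energy, bounded $h$ and $x\le C_0$. For $x\ge1+\epsilon$, Eq. (6) gives $\gamma_2>0$ at large $\delta$.

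For $x\le1-\epsilon$, Eq. (6) shows that the limiting exponents are constant on a fixed interval around $h=0$. By convexity, the slopes of $\gamma_1+\gamma_2$ tend to zero on a smaller interval. By (b), they vanish exactly at large $\delta$. If $\gamma_2>0$, then (c) makes the cocycle uniformly hyperbolic, and $E$ is not in the spectrum. Every energy in the spectrum is therefore extended. ∎

## IV. Summary

We have proved that nonuniform gain and loss produce localization in the AAH chain below $V=2t$. This holds at every amplitude for ergodic patterns with a gap in their values, with a shift at least linear in weak amplitudes at Diophantine frequencies. For every other bounded nonuniform ergodic pattern, it holds outside a set of amplitudes of zero capacity. For the alternating pattern of Ref. [4], we have also established exponential decay of a positive fraction of the eigenvectors, and found the asymptotic thresholds (20) onto which the critical region collapses.

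Theorems 1–3 concern the onset of localization, and some states may remain extended above it. We have not determined $V_c$ exactly at intermediate $\delta$, removed the exceptional amplitudes in Theorem 2, or removed the logarithm in Theorem 3. With pairing, the case of weak gain and loss remains open.
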